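\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\SL}{\widetilde{\rm SL}(2,\R)}
\newcommand{\G}{\Gamma}
\newcommand{\Sg}{\Sigma}
\newcommand{\pai}{\partial_\infty}
\newcommand{\ve}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
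\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{On the asymptotic Plateau problem in spaces that fiber at infinity.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study area minimizing currents of any dimension and codimension in $M\times F$, where $M$ is asymptotically hyperbolic. To a submanifold at infinity that fibers over a $p$-dimensional submanifold of $\partial M$ we attach a height, which depends only on its fibers. If it is null-homologous, it bounds an area minimizing current when the height exceeds $\pi/p$, and it bounds none when the height is less than $\pi/p$. We also find the critical height for every left invariant metric on $\SL$.
\end{abstract}

\section{Introduction.}

Anderson~\cite{An} proved that every closed oriented submanifold of the sphere at infinity of $\HH^n$ bounds an area minimizing current. For other negatively curved spaces, see Bangert and Lang~\cite{BL} and Wood~\cite{Wo}. Obstructions appear as soon as the space has a second factor. In $\HH^2\times\R$, after the work of Nelli and Rosenberg~\cite{NR} and of Sa Earp and Toubiana~\cite{ST}, Coskunuzer~\cite{Co} showed that curves of height greater than $\pi$ bound area minimizing surfaces, while curves of smaller height do not; see also Kloeckner and Mazzeo~\cite{KM}. Klaser, Menezes and Ramos~\cite{KMR} carried the existence theorem over to $\mathbb E(-1,\tau)$, with $\pi\sqrt{1+4\tau^2}$ in place of $\pi$, and Castro-Infantes~\cite{CI} showed that this constant is sharp. Their proofs use explicit minimal surfaces as barriers.

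For the product of an asymptotically hyperbolic manifold and a compact manifold $F$, which is the setting of holography, Graham and Karch~\cite{GK} found an obstruction of a different appearance. If a minimal submanifold is regular at infinity and has boundary $S\times\Sg$, then $\Sg$ must be minimal in $F$. They also computed the indicial roots, which become complex when $\Sg$ is too unstable. Their analysis is local at infinity, and we know of no general existence theorem in this setting.

We show that the two obstructions are measured by one number, and that away from its critical value there is no other obstruction apart from homology.

Throughout, $M$ is the interior of a compact manifold $\ol M$, with a metric of the form $y^{-2}(dy^2+\bar g_y)$ near $\partial M=\{y=0\}$, where $\bar g_y$ is smooth up to $y=0$. The connected Riemannian manifold $F$ is closed or covers a closed one. We let $X=M\times F$ with the product metric $g$, and we put $\ol X=\ol M\times F$ and $\pai X=\partial M\times F$. Submanifolds are smooth, embedded and oriented. Currents are locally integral, and a current is \emph{area minimizing} if its mass cannot be lowered by adding a compactly supported cycle.

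\begin{definition}
A closed submanifold $\G\subset\pai X$ is \emph{fillable} if there is an area minimizing cycle $T$ in $X$, called a \emph{filling}, with the following properties. The closure of $\spt T$ in $\ol X$ is compact and meets $\pai X$ in $\G$. For almost every small $\ve$, the cycle $\partial(T\res\{y>\ve\})$ is homologous to $\G$ in a tubular neighborhood of $\G$ in $\ol X$.
\end{definition}

In particular, a fillable $\G$ is null-homologous in $\ol X$.

\begin{definition}[Height]\label{defheight}
Let $h>0$. A closed submanifold $\Sg\subset F$ is \emph{$h$-minimizing} if the weighted mass $\int e^{hr}\,d\|\cdot\|$ of the cylinder $\R\times\Sg\subset\R_r\times F$ cannot be lowered by adding the boundary of a compactly supported current. The \emph{height} of $\Sg$ is
$$\hgt(\Sg)=\sup\{\pi/h \mid \Sg \text{ is $h$-minimizing}\}\in[0,\infty],$$
where the supremum of the empty set is $0$.
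\end{definition}

The weighted mass is Ilmanen's functional for translating solitons~\cite{Il}, and $\pi/h$ is the width of the grim reaper of speed $h$. We will see in Lemma~\ref{lemheight} that the height of a finite subset of $\R$ with alternating orientations is its shortest gap, as in~\cite{Co,KMR}, and that $\hgt(\Sg)>0$ exactly when $\Sg$ is minimal.

\begin{definition}
A closed submanifold $\G\subset\pai X$ is \emph{fibered} over $S^p\subset\partial M$, $p\ge1$, if its projection to $\partial M$ is a submersion onto the submanifold $S$. We denote its fibers by $\G_b\subset F$, $b\in S$, and we call $\G$ \emph{tall} if $\inf_b\hgt(\G_b)>\pi/p$.
\end{definition}

The fibers may vary with $b$, and they may be disconnected or unstable. Our main results are the following two.

\begin{theorem}\label{thmexist}
Every tall fibered submanifold $\G\subset\pai X$ that is null-homologous in $\ol X$ is fillable. If one of its fibers is unstable, then $\G$ has a continuum of distinct fillings.
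\end{theorem}

\begin{theorem}\label{thmnon}
Let $\G\subset\pai X$ be a closed submanifold which, above a neighborhood of $b\in\partial M$, is fibered over some $S^p\ni b$. If $\hgt(\G_b)<\pi/p$, then $\G$ is not fillable.
\end{theorem}

When $F$ is a point and $M=\HH^n$, Theorem~\ref{thmexist} is Anderson's theorem. The continuum of fillings realizes the freedom of boundary data that Graham and Karch anticipated for unstable fibers. Part (1) below is a converse to their constraint.

\begin{corollary}\label{cor}
In {\rm(1)} and {\rm(2)}, let $\G$ be null-homologous and fibered over $S^p$.
\begin{enumerate}
\item[\rm(1)] $\G$ is fillable in $M\times(F,L^2g_F)$ for all large $L$ if and only if all its fibers are minimal.
\item[\rm(2)] If the fibers are great $q$-spheres of the unit sphere $F=\Sp^j$, $1\le q<j$, then $\G$ is fillable when $p^2>4q$ and is not fillable when $p^2<4q$.
\item[\rm(3)] Let $n\ge3$ and let $F$ be closed and oriented with ${\rm Ric}>(n-1)^2/4$. The boundary of a nonempty smooth domain $\Omega\subsetneq\Sp^{n-1}\times F$ is fillable in $\HH^n\times F$ if and only if $\Omega=\Omega_0\times F$ for some $\Omega_0\subset\Sp^{n-1}$.
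\end{enumerate}
\end{corollary}

Part (3) applies to $\HH^4\times\Sp^5$: no smooth boundary that divides the internal sphere bounds an area minimizing hypersurface. Symmetric examples of this kind are discussed in~\cite{GK,Das}.

When the fiber is a line, we can treat arbitrary boundaries and also twisted metrics. View $\SL$ as the universal cover of the unit tangent bundle of $\HH^2$, with half-plane coordinates $(x,y)$ and angle $t$. By Milnor~\cite{Mi}, every left invariant metric is isometric to one of the metrics
$$\lambda_1^2\theta_1^2+\lambda_2^2\theta_2^2+\lambda_3^2\theta_3^2,\qquad \theta_1+i\theta_2=e^{-it}\,\frac{dx+i\,dy}{y},\quad \theta_3=dt+\frac{dx}{y}.$$
The closed disk model provides a boundary cylinder $\Sp^1\times\R$. On this cylinder $t$ is, modulo $2\pi$, the angle with the ideal circle. Hence
\begin{equation}\label{eqtheta}
d\vartheta=\frac{\lambda_1\lambda_2\lambda_3\sqrt{\lambda_3^2+\lambda_1^2\cos^2t+\lambda_2^2\sin^2t}}{\lambda_1^2\lambda_2^2+\lambda_3^2(\lambda_1^2\sin^2t+\lambda_2^2\cos^2t)}\,dt
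\end{equation}
defines an invariant length on its vertical lines. For $\HH^{m+1}\times\R$ we put $\vartheta=mt$. An \emph{area minimizing boundary} is the boundary of a set that minimizes perimeter on compact sets; in dimension three it is a smooth properly embedded surface. Its \emph{asymptotic boundary} is the set of its limit points in the cylinder.

\begin{theorem}\label{thmline}
Let $Y$ be $\HH^{m+1}\times\R$, $m\ge1$, or $\SL$ with any left invariant metric. Let $\G$ be the boundary of an open subset $\Omega={\rm int}\,\ol\Omega$ of the cylinder at infinity. Call the components of $\ell\setminus\G$, for $\ell$ a vertical line, the \emph{gaps} of $\G$.
\begin{enumerate}
\item[\rm(1)] If every gap has $\vartheta$-length greater than $\pi$, then $\G$ is the asymptotic boundary of an area minimizing boundary in $Y$.
\item[\rm(2)] Suppose that, over some open subset of the sphere at infinity, $\G$ is a finite union of disjoint continuous graphs and has a gap of $\vartheta$-length less than $\pi$. Then no area minimizing boundary has asymptotic boundary $\G$.
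\end{enumerate}
\end{theorem}

The space $\mathbb E(-1,\tau)$ is the case $\lambda_1=\lambda_2=1$, $\lambda_3=2\tau$, where a fiber segment of $\vartheta$-length $\pi$ has length $\pi\sqrt{1+4\tau^2}$. Thus Theorem~\ref{thmline} contains the two main theorems of~\cite{KMR} and the sharp bound of~\cite{CI}. (For piecewise smooth curves that are too short over an arc, Sard's theorem gives the hypothesis of (2).) The constant $\pi/m$ in $\HH^{m+1}\times\R$ is the one found for invariant hypersurfaces by B\'erard and Sa Earp~\cite{BS}.

\begin{remark}
We do not decide what happens at the critical height itself. In particular, the borderline question raised in~\cite{KMR} is not addressed here.
\end{remark}

The proof of Theorem~\ref{thmexist} uses no barriers. Tallness yields a lower bound for the mass of every competitor, in terms of its distance to a nearly minimal end. It plays the role that strict minimality plays for cones in the work of Hardt and Simon~\cite{HS}.

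Section~\ref{secprel} collects the properties of the height, the coordinates and the barriers that we need. The theorems are proved in Section~\ref{secproofs}, except for the construction of the nearly minimal end, which occupies Section~\ref{secend}.

\section{Preliminaries.}\label{secprel}

We use slicing, the homotopy formula, the constancy theorem and the compactness theorems for minimizing currents as in~\cite{Fe,Si}. We write $|\Sg|$ for volume, and $c,C$ for positive constants.

\subsection{Minimizing cylinders.}

Let $q=\dim\Sg$. We split a $(q+1)$-vector of $\R\times F$ as $\eta=\partial_r\wedge\eta_1+\eta_2$, with $\eta_1,\eta_2$ tangent to $F$. The first lemma says that a minimizing cylinder also minimizes with a free lower boundary, and with room to spare if the weight grows faster than $e^{hr}$.

\begin{lemma}\label{lemfree}
Let $\Sg$ be $h$-minimizing and $a<R$. Let $W$ be a compactly supported current with orientation $\eta$, such that $\partial W-\{R\}\times\Sg$ is supported in $\{r\le a\}$. Let $\varpi>0$ be smooth on $[a,\infty)$, and assume that $\Phi(r)=\int_a^r\varpi$ satisfies $h\Phi\le\lambda\varpi$. Then
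$$\int_{\{r>a\}}\varpi\sqrt{|\eta_1|^2+\lambda^2|\eta_2|^2}\;d\|W\|\ \ge\ \Phi(R)\,|\Sg|.$$
\end{lemma}

\begin{proof}
Put $\Phi=0$ for $r\le a$, and push $W$ forward by the change of the first coordinate $r\mapsto f(r)=h^{-1}\log(\ve+h\Phi(r))$. Call the result $W'$. Since $e^{hf}f'=\varpi$ for $r>a$ and $e^{hf}=\ve+h\Phi$, the weighted mass of $W'$ is at most the integral in the statement plus $O(\ve)$. The projection $W_0$ of $W$ to $\{f(a)\}\times F$ has weighted mass $O(\ve)$. By the homotopy formula, $W'-W_0$ differs from $[f(a),f(R)]\times\Sg$ by a boundary. That cylinder has weighted mass $\Phi(R)|\Sg|$, so the lemma follows as $\ve\to0$.
\end{proof}

For minimal $\Sg$, let $\mu(\Sg)$ be the largest eigenvalue of its Jacobi operator $\Delta^\perp+\cdots$, so that $\Sg$ is unstable when $\mu(\Sg)>0$.

\begin{lemma}\label{lemheight}
\begin{enumerate}
\item[\rm(1)] An $h$-minimizing submanifold is $h'$-minimizing for all $h'>h$. The height scales like a length.
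\item[\rm(2)] $\hgt(\Sg)>0$ if and only if $\Sg$ is minimal. On a smooth compact family of minimal submanifolds the height has a positive lower bound.
\item[\rm(3)] If $\Sg$ is minimal and unstable, then $\hgt(\Sg)\le\pi/(2\sqrt{\mu(\Sg)})$.
\item[\rm(4)] A great sphere $\Sp^q\subset\Sp^j$, $1\le q<j$, has height $\pi/(2\sqrt q)$. The height of a finite subset of $\R$ with alternating orientations is its shortest gap.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), use Lemma~\ref{lemfree} with $\varpi=e^{h'r}$ and $\lambda=1$; for the scaling, rescale $r$ as well. The first variation of the cylinder shows that an $h$-minimizing $\Sg$ is minimal. The second variation gives $\mu\int u^2e^{hr}dr\le\int u'^2e^{hr}dr$ for all $u\in C_c^\infty(\R)$. Hence $\mu\le h^2/4$, which is (3).

Conversely, let $\alpha$ be a $q$-form on $F$ that restricts to the volume form of $\Sg$ and satisfies
\begin{equation}\label{eqcal}
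|\alpha|^2+h^{-2}|d\alpha|^2\le1.
\end{equation}
Then $d(e^{hr}\alpha)/h$ calibrates the cylinder for the weighted mass. Let $s$ be the distance to $\Sg$ and $\Pi$ the nearest point projection. If $\Sg$ is minimal, then $|\Pi^*\vol_\Sg|=1+O(s^2)$. We can therefore choose a cutoff $\phi$, smooth in $s^2$ and with $\phi(0)=1$, such that $\alpha=\phi(s)\Pi^*\vol_\Sg$ satisfies
\begin{equation}\label{eqphi}
|\alpha|\le1-cs^2,\qquad |d\alpha|\le Cs
\end{equation}
on its support. Then~\eqref{eqcal} holds for large $h$, uniformly in compact families. This proves (2).

For a great sphere $\mu=q$. The $C^1$ form $\alpha=\cos^{2q}\!s\;\Pi^*\vol_\Sg$ satisfies~\eqref{eqcal} with $h^2=4q$, because $\cos^{2q}\!s\,(1+q\tan^2s)\le1$. For points of $\R$ with gaps at least $\pi/h$, let $\alpha$ pass between the values $\pm1$ along translates of $\cos ht$. If a gap is shorter, then in the flat polar coordinates $(e^{hr}/h,ht)$ two oppositely oriented rays make an angle less than $\pi$, and they can be shortened.
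\end{proof}

Part (2) has a counterpart for Euclidean cones due to Zhang~\cite{Zh}. For equators, the threshold in (4) corresponds to the one of Ding, Jost and Xin~\cite{DJX} for hyperplanes in cones.

\subsection{Coordinates near a fibered boundary.}\label{seccoord}

Let $\G$ be fibered over $S^p$, with minimal fibers of dimension $q$. Put $k=p+q+1$, and let $l$ be the codimension of $S$ in $\partial M$. By the normal exponential map of $\bar g_0$, a point of $M$ near $S$ is a triple $(b,v,y)$, with $v$ normal to $S$ at $b$. Define
$$e^{-r}=\sqrt{|v|^2+y^2},\qquad \kappa=e^{-r}/y\ge1.$$
For fixed $b$ and $r$, the pairs $(v,y)$ form a hemisphere, that is, a copy of $\HH^l$. So, for large $a$, the open set $U_a=\{r>a\}\subset X$ is $(a,\infty)\times Z$, where $Z\to S$ is a bundle with fibers $Z_b=\HH^l\times F$. We regard $\G$ as a subset of $\{v=0\}\subset Z$, and we put $P=(a,\infty)\times\G$ and $\G^R=\{R\}\times\G$.

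The bundle $Z$ has a connection coming from the normal connection of $S$. We modify it on a compact set so that its horizontal spaces are tangent to $\G$. With this splitting, define
$$g_0=\kappa^2(dr^2+e^{2r}g_S)+g_{Z_b}.$$
Then $|g-g_0|_{g_0}\le Ce^{-r}$ on $U_a$. Within bounded distance of $P$, both metrics have coefficients that are smooth functions on $\{e^{-r}\ge0\}\times Z$ in the frame
\begin{equation}\label{eqframe}
\partial_r,\qquad e^{-r}\partial_{x_i}\ \ (x_i \text{ coordinates on }S),\qquad\text{coordinate fields of }Z_b.
\end{equation}
At $e^{-r}=0$ both reduce to the metric of $\HH^{p+l+1}\times F$, and $P$ reduces to $\HH^{p+1}\times\G_b$.

Let $s$ be the distance to $\G_b$ in $Z_b$, truncated at a small constant $s_0$. On the tube $\{s<s_0\}$, let $\Pi$ be the fiberwise nearest point projection. Let $\vol_\G$ be the product of $\vol_S$ and the fiber volume, and consider the closed forms
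$$\nu=\Pi^*\vol_\G,\qquad \omega=e^{pr}dr\wedge\nu.$$
Both are divisible by $\vol_S$. We orient $P$ by $\omega$. Since the fibers are minimal, $|\omega|_{g_0}=1+O(s^2)$. Fix a cutoff $\phi(s)$ supported in the tube such that~\eqref{eqphi} holds in every fiber.

Let $\xi$ be a simple $k$-vector in $U_a$ with $|\xi|_{g_0}=1$. Its contraction with $e^{pr}\vol_S$ is tangent to $\R\times Z_b$, and we write it as $\partial_r\wedge\xi_1+\xi_2$. Then $|\xi_1|^2+|\xi_2|^2\le1$. The \emph{excess} of $\xi$ is
$$\cE(\xi)=1-\phi\,\omega(\xi).$$
By~\eqref{eqphi}, $\phi\,\omega(\xi)\le(1-cs^2)|\xi_1|$, so
\begin{equation}\label{eqexcess}
s^2+|\xi_2|^2\le C\cE(\xi).
\end{equation}
Moreover $\omega$ is decomposable and is dual to the tangent plane along $P$. Hence $\cE$ is comparable to the square of the distance, truncated at $1$, from $\xi$ to the set $\hat P$ of oriented tangent planes of $P$ in the Grassmann bundle.

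\subsection{Flat cones and tall boxes.}\label{secbox}

Let $Y$ be as in Theorem~\ref{thmline}, with $m=1$ for $\SL$, and use half-space coordinates $(x,y,t)$. The translations in $x$ and the dilations of $(x,y)$ are isometries.

\begin{lemma}\label{lemcone}
There is a function $\varrho=\varrho_0(t)y^{-m}>0$ with the following property. For any curve $\gamma$ in the $(y,t)$-plane, the area of $\R^m\times\gamma$ per unit volume of $\R^m$ is the length of $\gamma$ in the flat metric $d\varrho^2+\varrho^2d\vartheta^2$.
\end{lemma}

\begin{proof}
In the product case, take $\varrho=y^{-m}/m$. In $\SL$, put $r=-\log y$ and $J=\lambda_1\lambda_2\lambda_3$. The volume element is $Je^r\,dx\,dr\,dt$, and a function $f(r,t)$ has $|df|^2=Af_t^2-A'f_tf_r+Bf_r^2$, where
$$A=\frac{\cos^2t}{\lambda_1^2}+\frac{\sin^2t}{\lambda_2^2}+\frac1{\lambda_3^2},\qquad B=\frac{\sin^2t}{\lambda_1^2}+\frac{\cos^2t}{\lambda_2^2}.$$
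So the area in question is the length for $J^2e^{2r}(A\,dr^2+A'\,dr\,dt+B\,dt^2)$. With $\varrho=Je^r\sqrt A$, this metric equals $d\varrho^2+\varrho^2A^{-2}(AB-A'^2/4)\,dt^2$. Finally, $J^2(AB-A'^2/4)=\lambda_3^2+\lambda_1^2\cos^2t+\lambda_2^2\sin^2t$, which gives~\eqref{eqtheta}.
\end{proof}

A \emph{tall box} is a set $\{|x-x_0|<\ve,\ |\vartheta-\vartheta_0|<\pi/2\sigma\}$ with $0<\sigma<1$. We normalize $\vartheta_0=0$ and define, above the box,
$$w=(\psi^m\varrho)^\sigma\cos\sigma\vartheta,\qquad \psi=\ve^2-|x-x_0|^2.$$
The set $\{w>\Lambda\}$ contains all points of $Y$ near any given point of the box. For large $\Lambda$ it lies in any prescribed neighborhood of the closed box.

\begin{lemma}\label{lembox}
If $\Lambda$ is large, then $\nabla w\ne0$ and $\dv(\nabla w/|\nabla w|)>0$ on $\{w\ge\Lambda\}$.
\end{lemma}

\begin{proof}
Fix a point where $w=\Lambda$, and let $c_*\in(0,1]$ be the value of $\cos\sigma\vartheta$ there. The level set of $w$ through the point is the zero set of $f=\cos\sigma\vartheta-\Lambda(\psi^m\varrho)^{-\sigma}$. Let $f_0$ be obtained from $f$ by freezing $\psi$ at the point. There, with respect to the frame $y\partial_x,y\partial_y,\partial_t$, the $2$-jet of $f_0$ is bounded and $|\nabla f_0|\ge c$, with constants depending only on the box.

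The zero set of $f_0$ is $\R^m\times\gamma$, where $\gamma$ is a level curve of $\varrho^\sigma\cos\sigma\vartheta$. Its flat curvature is $(1-\sigma)c_*/\varrho$. The volume element of $Y$ is comparable to $dx\,d\varrho\,d\vartheta$, so Lemma~\ref{lemcone} and the first variation formula give $\dv(\nabla f_0/|\nabla f_0|)\ge c\,c_*$.

Since $\Lambda(\psi^m\varrho)^{-\sigma}=c_*$ at the point, the $2$-jets of $f$ and $f_0$ differ by at most $Cc_*\,y/\psi\le Cc_*\Lambda^{-1/m\sigma}$. For large $\Lambda$ the sign is therefore preserved.
\end{proof}

\section{Existence and nonexistence results.}\label{secproofs}

\subsection{The proof of Theorem~\ref{thmexist}.}

The end $P$ is too far from being minimal to serve as a reference. The next proposition corrects it and compares the corrected area with $g_0$. It is proved in Section~\ref{secend}.

\begin{proposition}\label{propend}
Assume that the fibers of $\G$ are minimal. There are $\delta\in(0,\frac12]$, a diffeomorphism $\Psi$ of $X$ and a $(k-1)$-form $\beta$ with the following properties. The map $\Psi$ is the identity outside the tube, satisfies $\Pi\circ\Psi=\Pi$, preserves $r$, and moves points by $O(e^{-\delta r})$. For large $r$, the metric $g'=\Psi^*g$ satisfies:
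\begin{enumerate}
\item[\rm(1)] $|g'-g_0|+|\beta|+|d\beta|\le Ce^{-\delta r}$;
\item[\rm(2)] the $g'$-volume form of $P$ is the restriction of $\omega+d\beta$;
\item[\rm(3)] $|\xi|_{g'}-d\beta(\xi)\ge1-e^{-(p+1)r}-Ce^{-\delta r}\cE(\xi)$ for all simple $g_0$-unit $k$-vectors $\xi$.
\end{enumerate}
If $0<\mu(\G_b)<p^2/4$ for some $b$, there is a family $\Psi_t$, $t\in\R$, of such maps, for which the ends $\Psi_t(P)$ are graphs of normal sections $u_t$ with $\int_P|u_t-u_{t'}|^2\omega=\infty$ whenever $t\ne t'$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thmexist}]
Since $\G$ is tall, its fibers are minimal, and there is $h<p$ such that all of them are $h$-minimizing. Put $\lambda=h/p<1$ and $\varphi=e^{-(p+1)r}$. It suffices to find a filling for $g'$, and $\|T\|$ will denote the mass measure for $g'$. We fix a large $a$ below.

Let $R>a$, and let $T$ be any compactly supported current with $\partial T=\G^R$. On $U_a$, let $\|T\|_0$ be its $g_0$-mass measure and $\xi$ its $g_0$-unit orientation. Set
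$$A_R=|\G|\int_a^R(1-\varphi)e^{pr}dr,\qquad D=\int(1-\varphi)\,d\|T\|_0-A_R,$$
where $|\G|=\int_\G\vol_\G$. In the first three steps the constants do not depend on $a$, $R$ or $T$.

\medskip\noindent\emph{Step 1: $D$ controls $\xi_2$.}
Slice $T$ by the projection to $S$, and project the slice over $b$ from $\R\times Z_b$ to $\R\times F$. This projection does not increase lengths. For almost every $b$ we may apply Lemma~\ref{lemfree} to the result, with $\Sg=\G_b$ and $\varpi=(1-\varphi)e^{pr}$. Indeed $\Phi\le\varpi/p$, because $1-\varphi$ is increasing. Integrating over $b$ with the coarea formula for slices~\cite[4.3.8]{Fe}, we get
$$\int(1-\varphi)\sqrt{|\xi_1|^2+\lambda^2|\xi_2|^2}\;d\|T\|_0\ge A_R.$$
The square root is at most $1-\frac12(1-\lambda^2)|\xi_2|^2$. Therefore
\begin{equation}\label{eqstep1}
\int|\xi_2|^2\,d\|T\|_0\le CD.
\end{equation}

\noindent\emph{Step 2: $D$ controls the excess.}
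Let $\chi(r)\in[0,1]$ be smooth and zero for $r\le a$, and put $\Phi=\int_a^r\chi(t)e^{pt}dt\le e^{pr}/p$. We have
$$d(\Phi\,\phi\,\nu)=\chi\phi\,\omega+\Phi\,d\phi\wedge\nu.$$
The form $d\phi\wedge\nu$ is divisible by $\vol_S$ and does not involve $dr$. Its value on $\xi$ is therefore at most $Ce^{-pr}s|\xi_2|$. By Stokes' theorem,
\begin{equation}\label{eqstokes}
\left|\int_T\chi\phi\,\omega-\int_{P\cap\{r<R\}}\chi\,\omega\right|\le C\int s|\xi_2|\,d\|T\|_0.
\end{equation}
Let $\chi$ increase to $1-\varphi$ on $\{r>a\}$. We obtain
$$\int(1-\varphi)\cE\,d\|T\|_0\le D+C\int s|\xi_2|\,d\|T\|_0.$$
Now $s^2\le C\cE$, so the Cauchy--Schwarz inequality and~\eqref{eqstep1} give
\begin{equation}\label{eqstep2}
\int\cE\,d\|T\|_0\le CD.
\end{equation}

\noindent\emph{Step 3: a lower bound for the mass.}
Let $\zeta(r)$ be a cutoff that is $0$ for $r\le a-1$ and $1$ for $r\ge a$. Stokes' theorem for $\zeta\beta$ and Proposition~\ref{propend}(1) give
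$$\int_{T\res U_a}d\beta\ge\int_{\G^R}\beta-Ce^{-\delta a}\|T\|(X\setminus U_a).$$
We integrate Proposition~\ref{propend}(3) over $T\res U_a$ and use~\eqref{eqstep2}. Fixing $a$ so large that the terms containing $e^{-\delta a}$ are absorbed, we find
\begin{equation}\label{eqmain}
\|T\|(X)\ge A_R+\int_{\G^R}\beta+\frac12\|T\|(X\setminus U_a)+c\int\cE\,d\|T\|_0.
\end{equation}

\noindent\emph{Step 4: passing to the limit.}
Since $\G$ is null-homologous, $\G^a=\partial T^0$ for a compactly supported $T^0$. The current $T^0+[a,R]\times\G$ has boundary $\G^R$. By Proposition~\ref{propend}(2), and because $\varphi e^{pr}$ is integrable, its mass is at most $A_R+\int_{\G^R}\beta+C$. Let $K_R$ be compact smooth domains that contain these currents and exhaust $X$. Let $T_R$ minimize mass in $K_R$ with boundary $\G^R$. By~\eqref{eqmain},
\begin{equation}\label{eqbound}
\|T_R\|(X\setminus U_a)+\int\cE\,d\|T_R\|_0\le C
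\end{equation}
for all $R$. In view of~\eqref{eqexcess}, the right side of~\eqref{eqstokes} is then bounded for $T=T_R$. Since $1=\cE+\phi\,\omega(\xi)$, taking $\chi$ with compact support shows that the masses of the $T_R$ are bounded on compact sets. A subsequence converges to an area minimizing cycle $T$, and
\begin{equation}\label{eqL2}
\int\min\{1,\dist(\cdot,P)\}^2\,d\|T\|<\infty.
\end{equation}
The space $X$ has bounded geometry, so the monotonicity formula bounds from below the mass of $T$ in balls of any fixed radius centered on $\spt T$. By~\eqref{eqL2}, $\dist(\cdot,P)\to0$ along every divergent sequence in $\spt T$. Hence the closure of $\spt T$ in $\ol X$ is compact and meets $\pai X$ in a subset of $\G$.

For large $r$, the constancy theorem gives $\Pi_\#T=\sum m_iP_i$, where the $P_i$ are the components of $P$. Choose a cutoff $\phi_i$ that is $1$ near $P_i$ and $0$ near the other components. The proof of~\eqref{eqstokes} applies with $\phi_i$ and $P_i$ in place of $\phi$ and $P$, and for $\chi$ of compact support the estimate passes to the limit. If $\chi$ is supported far out, it says that $|m_i-1|\int_{P_i}\chi\,\omega\le C$. Hence $m_i=1$. So $T$ accumulates on all of $\G$, its slices are homologous to $\G$, and $T$ is a filling.

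\medskip\noindent\emph{Step 5: unstable fibers.}
If $\G_b$ is unstable, then $0<\mu(\G_b)<p^2/4$ by Lemma~\ref{lemheight}(3). Each $\Psi_t$ yields a filling in $(X,g)$ that satisfies~\eqref{eqL2} with $\Psi_t(P)$ in place of $P$, and that projects onto $P$ for large $r$. If $t\ne t'$ gave the same filling, then $|u_t-u_{t'}|\circ\Pi$ would be square integrable on its end. So $u_t-u_{t'}$ would be square integrable on $P$, contrary to Proposition~\ref{propend}.
\end{proof}

\subsection{The proof of Theorem~\ref{thmnon}.}

We will blow up a filling at $b$. In higher codimension this requires a mass bound. The following one is a Riemannian version of a theorem of Jiang and Xie~\cite{JX}, and we follow their proof, which combines a doubling argument of Colding and Minicozzi with a squashing argument of Lin.

\begin{lemma}\label{lemmass}
Let $g_j$ be smoothly convergent metrics on $\{|x|\le3,\ |v|\le1\}\subset\R^k\times\R^N$. Let $T_j$ be $g_j$-area minimizing $k$-dimensional cycles in the interior, supported in $\{|v|\le\ve_j\}$ with $\ve_j\to0$, that project onto $\{|x|<3\}$ with multiplicity one. Then $\|T_j\|(\{|x|<1\})$ is bounded.
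\end{lemma}

\begin{proof}
Write $m(\rho)=\|T_j\|(\{|x|<\rho\})$. A suitable multiple $f_1$ of $e^{-A|x|^2}$, with $A$ large, has Hessian of trace at least $1$ on the planes $\{dv=0\}$ wherever $1\le|x|\le3$. Let $f=f_1+\Lambda|v|^2$. In this region, on a $k$-plane where $dv$ has norm $\theta$, the Hessian of $f$ has trace at least $1-C\theta+2\Lambda\theta^2-C\Lambda|v|$. We fix $\Lambda$ so that this is at least $\frac12$ on $\spt T_j$ for large $j$. Let $c_1$ be the value of $f_1$ on $|x|=\frac52$. The first variation along $(f-c_1)_+\nabla f$ gives $m(2)\le Cm(1)$.

Next compare $T_j\res\{|x|<\rho\}$ with the flat disk, joined to its boundary along the $v$-directions. This gives $m(\rho)\le C+C\ve_jm'(\rho)$ for almost every $\rho$. Integrating over $(1,2)$, we get $m(1)\le C+C\ve_jm(2)\le C+C\ve_jm(1)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmnon}]
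Suppose that $T$ is a filling. Choose coordinates $(x,v)$ on $\partial M$, centered at $b$ and orthonormal there, in which $S=\{v=0\}$.

We claim that $|v|/y\to0$ on $\spt T$ as $(x,v,y)\to0$. If not, take a sequence of points violating this. Translate in $x$ and dilate so that each point has $x=0$ and $|v|^2+y^2=1$. The rescaled metrics converge to the hyperbolic one. A subsequence of the points converges to a point of the closed half-space with $v\ne0$. This limit lies in an open Euclidean ball, centered on $\{y=0\}$, whose closure misses $\{v=0\}$.

Inside the ball, let $f$ be the hyperbolic sine of the hyperbolic distance to its bounding hemisphere. There is $\eta>0$ such that $f>2\eta$ at the points of the sequence, after discarding finitely many. In the rescaled metrics $g_j$ of $M$ we have $\nabla^2f=fg_j+o(1)(1+f)$. So $f$, viewed on $X$, is convex on $\{f\ge\eta\}$ for large $j$. The part of $\spt T$ in this set is compact. The first variation along $(f-\eta)_+\nabla f$ shows that the tangential gradient of $f$ vanishes almost everywhere on $T\res\{f>\eta\}$. Hence $T\res\{f>\eta'\}$ is a compactly supported cycle for almost every $\eta'>\eta$, and it vanishes because $T$ is minimizing. This contradiction proves the claim.

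Let $T_j$ be the image of $T$ under the dilation of $(x,v,y)$ by the factor $j$. By the claim, the supports of the $T_j$ converge locally into $P_b=\HH^{p+1}\times\G_b$, where $\HH^{p+1}=\{v=0\}$. Consider the retraction that sets $v=0$ and projects the $F$-coordinate to the nearest point of $\G_x$. By the homological condition on $T$ and the constancy theorem, it maps $T$, for small $y$, onto $\G\times\{y>0\}$ with multiplicity one. Lemma~\ref{lemmass} now gives local mass bounds, and $T_j$ converges to $P_b$. Thus $P_b$ is area minimizing in $\HH^{p+1}\times F$.

The metric of $\HH^{p+1}$ is $dr^2+e^{2r}dx^2$. Suppose that adding $\partial V$ lowers the $e^{pr}$-weighted mass of $\R\times\G_b$ by $\ve>0$, and let $Q\subset\R^p$ be a cube of side $L$. Then adding $\partial(Q\times V)$, with the appropriate sign, lowers the mass of $P_b$ by at least $\ve L^p-CL^{p-1}$. This is impossible for large $L$. So $\G_b$ is $p$-minimizing, and $\hgt(\G_b)\ge\pi/p$.
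\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Parts (1) and (2) follow from the two theorems and Lemma~\ref{lemheight}. For (3), suppose that $\G=\partial\Omega$ is fillable, and let $b$ be a regular value of its projection to $\Sp^{n-1}$. If $\G_b$ were nonempty, Theorem~\ref{thmnon} would make it a two-sided minimal hypersurface of height at least $\pi/(n-1)$. But the constant test function gives $\mu(\G_b)>(n-1)^2/4$, which contradicts Lemma~\ref{lemheight}(3). By Sard's theorem, no fiber $\{b\}\times F$ meets both $\Omega$ and the complement of $\ol\Omega$. Hence $\Omega$ is a product. Conversely, $\partial\Omega_0\times F$ is fibered with $p=n-2$, and its fiber $F$ has infinite height, so Theorem~\ref{thmexist} applies.
\end{proof}

\subsection{The proof of Theorem~\ref{thmline}.}

\begin{proof}[Proof of (1)]
Let $\Omega'$ be the complement of $\ol\Omega$. Choose a set $E^0\subset Y$ of locally finite perimeter that contains all points near $\Omega$ and no points near $\Omega'$. Let $K_j$ be a compact exhaustion of $Y$, and let $E_j$ minimize perimeter among the sets that agree with $E^0$ outside $K_j$. A subsequence converges to a set $E$ that minimizes perimeter on compact sets.

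By hypothesis, any point of $\Omega$ lies in a tall box whose closure is contained in $\Omega$. For large $\Lambda$, the set $B=\{w>\Lambda\}$ of Section~\ref{secbox} is contained in $E^0$. So $E_j\cup B$ is a competitor for $E_j$. The field $N=\nabla w/|\nabla w|$ is the inner unit normal along $\partial B$. The divergence theorem on $B\setminus E_j$ shows that replacing $E_j$ by $E_j\cup B$ lowers the perimeter by at least $\int_{B\setminus E_j}\dv N$. By Lemma~\ref{lembox}, $B\subset E_j$ up to a null set, and hence $B\subset E$.

Thus $E$ contains all points near $\Omega$. In the same way, it contains no points near $\Omega'$. Every point of $\G$ is a limit of points of both $\Omega$ and $\Omega'$, so the asymptotic boundary of $\partial E$ is exactly $\G$.
\end{proof}

\begin{proof}[Proof of (2)]
Suppose that $\partial E$ is area minimizing with asymptotic boundary $\G$, and let $\{0\}\times(t_1,t_2)$ be the short gap. Near each component of the complement of $\G$, the points of $Y$ lie either all in $E$ or all outside it.

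Take points of $\partial E$ converging to $(0,0,t_1)$, and move them to $\{x=0,\,y=1\}$ by translations and dilations. A subsequence of the images of $E$ converges to a minimizing set $E_\infty$. This set is a union of slabs bounded by planes $\{t={\rm const}\}$, one for each gap over $x=0$ that is adjacent to $E$. By the density estimates, $\partial E_\infty$ contains $(0,1,t_1)$. So exactly one of the two gaps ending at $t_1$ is adjacent to $E$. The same argument applies to $t_2$. Hence both planes $\{t=t_1\}$ and $\{t=t_2\}$ belong to $\partial E_\infty$.

In the flat cone of Lemma~\ref{lemcone}, these planes are two rays bounding a sector of angle less than $\pi$. Let $V$ be the part of the sector between a chord and a small circle about the vertex. Exchanging $E_\infty$ with its complement over $V$ shortens the boundary in the cone. Doing so on $Q\times V$, for a large cube $Q\subset\R^m$, lowers the perimeter of $E_\infty$. This is a contradiction.
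\end{proof}

\section{The proof of Proposition~\ref{propend}.}\label{secend}

We first move $P$ so that its mean curvature becomes very small. This is done by inverting the indicial operator, as in Mazzeo's theory of edge operators~\cite{Ma}.

Consider sections $u$ over $P$ of the normal bundles of $\G_b$ in $Z_b$. We write $u\in\cA^\gamma$ if $u$ and all its derivatives along $\partial_r$ and along vector fields of $\G$ are $O(e^{-\gamma r})$. Let $\cH(u)$ be the mean curvature vector, for $g$, of the fiberwise normal graph of $u$, viewed as a section of the same bundle.

By Section~\ref{seccoord}, $\cH(u)$ is a smooth function of $e^{-r}$, of the point of $\G$, and of the $2$-jet of $u$ in the frame~\eqref{eqframe}. At $e^{-r}=0$ this function is the mean curvature operator for graphs over the minimal submanifold $\HH^{p+1}\times\G_b$. Hence $\cH(0)\in\cA^1$. Dropping the derivatives $e^{-r}\partial_{x_i}$ from the linearization of this model leaves
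$$\cI=\partial_r^2+p\,\partial_r+L_b.$$
Here $L_b$ is the Jacobi operator of $\G_b\subset F$ on the components tangent to $F$, and it is $\Delta-(p+1)$ on the components tangent to $\HH^l$. Taylor's formula gives, for $0<\delta\le\frac12$ and $\gamma\ge\delta$,
\begin{equation}\label{eqtaylor}
u\in\cA^\delta,\ u'\in\cA^\gamma\quad\Longrightarrow\quad\cH(u+u')-\cH(u)-\cI u'\in\cA^{\gamma+\delta}.
\end{equation}

\begin{lemma}\label{lemformal}
Let $0<\delta\le\frac12$ and $\gamma\ge2\delta$. If $u_1\in\cA^\delta$ and $\cH(u_1)\in\cA^\gamma$, then there is $u\in u_1+\cA^{\gamma-\delta/2}$ with $\cH(u)\in\cA^{p+1}$.
\end{lemma}

\begin{proof}
We first show that for $f\in\cA^\gamma$ the equation $\cI u'=f$ has, for large $r$, a solution in $\cA^{\gamma-\delta/2}$. The operator $\cI$ contains no derivatives in $b$. By a partition of unity we may assume that $f$ is supported near one point $b_0$, and we cut it off for small $r$.

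Each $L_b$ is elliptic and self-adjoint on a closed manifold. Choose $\gamma'\in(\gamma-\delta/2,\gamma)$ such that $\gamma'\ne p/2$ and $p\gamma'-\gamma'^2$ is not an eigenvalue of $L_{b_0}$. On the line ${\rm Re}\,z=-\gamma'$ we have ${\rm Im}(z^2+pz)=(p-2\gamma')\,{\rm Im}\,z$. So $z^2+pz+L_b$ is invertible on this line for $b$ near $b_0$, with inverse uniformly bounded on $L^2$. By elliptic regularity, the inverse and its derivatives in $b$ and $z$ grow at most polynomially in $z$ on each Sobolev space. Since $e^{\gamma'r}f$ is a Schwartz function of $r$, the Fourier transform in $r$ produces a solution $u'\in\cA^{\gamma'}$.

Apply this to $f=-\cH(u_1)$. By~\eqref{eqtaylor}, $\cH(u_1+u')\in\cA^{\gamma+\delta/2}$. Finitely many repetitions prove the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propend}]
Lemma~\ref{lemformal}, with $u_1=0$, $\delta=\frac12$ and $\gamma=1$, gives $u\in\cA^\delta$ with $\cH(u)\in\cA^{p+1}$. The construction below applies to any such $u$, for any $\delta\in(0,\frac12]$.

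We cut $u$ off so that it is small everywhere. Let $\Psi$ translate each normal disk of the tube by $u$ near its center, and be the identity near its boundary. Then $g'-g_0=O(e^{-\delta r})$. On the tube this holds together with all derivatives in the frame~\eqref{eqframe}. The mean curvature $H$ of $P$ for $g'$ is $O(e^{-(p+1)r})$.

Let $\omega'$ be the pullback of the $g'$-volume form of $P$ by the $g'$-nearest point projection. It is closed, and
\begin{equation}\label{eqcomass}
|\omega'|_{g'}\le1+C\big(e^{-(p+1)r}s+s^2\big),
\end{equation}
since the linear term is given by $H$. In the model $\HH^{p+l+1}\times F$, the nearest point projection is $\Pi$. Hence $\omega'-\omega=O(e^{-\delta r})$ with all derivatives.

The homotopy formula along the normal disks gives
$$\omega'-\omega=\upsilon\,e^{pr}dr\wedge\nu+d\beta_1,$$
where $\upsilon$ is a function on $P$, and $\upsilon$ and $\beta_1$ are $O(e^{-\delta r})$ with all derivatives. The first term is the differential of
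$$\beta_2=\Big(\int_{r_1}^r\upsilon\,e^{pt}\,dt\Big)\nu,$$
for a fixed large $r_1$. As $|\nu|\le Ce^{-pr}$ and $\delta<p$, the form $\beta_2$ is also $O(e^{-\delta r})$ with all derivatives. Let $\beta$ be $\beta_1+\beta_2$ times a cutoff in $s$ that equals $1$ near $P$. This gives (1) and (2).

For (3), consider the function $G(\xi)=|\xi|_{g'}-1-d\beta(\xi)$ on the bundle of simple $g_0$-unit $k$-vectors. It is $O(e^{-\delta r})$ everywhere, and over the tube so is its $C^2$ norm. Near $P$,
$$G(\xi)=\big(|\xi|_{g'}-\omega'(\xi)\big)-\big(1-\omega(\xi)\big).$$
Both terms vanish on $\hat P$. The second is at least $-Cs^2$, so its differential vanishes on $\hat P$. By~\eqref{eqcomass}, the differential of the first is $O(e^{-(p+1)r})$ on $\hat P$. Recall that $\cE$ is comparable to the truncated squared distance to $\hat P$. Taylor's formula therefore gives
$$|G|\le Ce^{-(p+1)r}\sqrt{\cE}+Ce^{-\delta r}\cE\le e^{-(p+1)r}+C'e^{-\delta r}\cE,$$
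which is (3).

Finally, suppose that $0<\mu(\G_b)<p^2/4$ for some $b$. This persists on an open subset of $S$. On a smaller open set the eigenvalue $\mu(\G_b)$ has constant multiplicity, so it is smooth in $b$ and has a smooth family of eigensections $f_b\ne0$. Let $\gamma(b)\in(0,p/2)$ solve $\gamma^2-p\gamma+\mu(\G_b)=0$.

Shrinking the open set again, we can choose $\gamma_1$ and $\delta\le\min\{\frac12,\gamma_1\}$ such that $\gamma_1<\gamma(b)<\gamma_1+\delta/2$ on it. For a bump function $\psi(b)$ supported there, the section $u_*=\psi(b)e^{-\gamma(b)r}f_b$ belongs to $\cA^{\gamma_1}$ and satisfies $\cI u_*=0$. Let $u$ be the section found at the start of the proof. By~\eqref{eqtaylor}, $\cH(u+tu_*)\in\cA^{\gamma_1+\delta}$. Lemma~\ref{lemformal} provides
$$u_t\in u+tu_*+\cA^{\gamma_1+\delta/2}\quad\text{with}\quad\cH(u_t)\in\cA^{p+1},$$
and we build $\Psi_t$ from $u_t$. Where $\psi\ne0$, the leading term of $u_t-u_{t'}$ is $(t-t')u_*$. It is not square integrable against $\omega$, because $2\gamma(b)<p$. This completes the proof.
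\end{proof}

\end{document}
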